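\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eig}[thm]{Properties}
\newtheorem{notas}[thm]{Notations}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Strat}{\mathsf{Strat}}
\newcommand{\Rep}{\mathsf{Rep}_k}
\newcommand{\Vect}{\mathsf{Vec}_k}
\newcommand{\Nori}{\mathsf{N}(X,x)}
\newcommand{\pialg}{\pi^{\mathrm{alg}}(X,x)}
\newcommand{\piinf}{\pi^{\mathrm{alg},\infty}(X,x)}
\newcommand{\piN}{\pi^{N}(X,x)}
\newcommand{\piet}{\pi^{\text{\rm\'et}}(X,x)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
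\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Finite quotients of the algebraic fundamental group]
{On the finite quotients of the algebraic fundamental group in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esnault and Hogadi that Nori's fundamental group-scheme of a smooth variety is the profinite quotient of the Tannaka group-scheme of generalized stratified bundles. It rests on a bound for the degree of a purely inseparable field extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field, let $X$ be a smooth geometrically irreducible $k$-scheme, and fix $x\in X(k)$.

In characteristic $0$, the flat connections on $X$ form a Tannaka category, and the profinite quotient of its group-scheme is the \'etale fundamental group-scheme $\piet$.

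In characteristic $p>0$, which we assume from now on, connections are replaced by stratified bundles \cite{G}. The profinite quotient of their group-scheme $\pialg$ is again $\piet$ \cite{dS}, so groups such as $\alpha_p$ and $\mu_p$ never occur as quotients. Torsors under these groups are recorded by Nori's group-scheme $\piN$ \cite{N}. It classifies pointed torsors under all finite $k$-group-schemes, and $\piet$ is its largest pro-\'etale quotient.

Esnault and Hogadi \cite{EH} embedded the stratified bundles in a larger Tannaka category $\Strat(X,\infty)$, with group-scheme $\piinf$. They constructed a commutative diagram of faithfully flat homomorphisms
\begin{equation}\label{square}
\vcenter{\xymatrix{
\pialg \ar[r] & \piet\\
\piinf \ar[u]\ar[r]^-{\nu} & \piN \ar[u]
}}
\end{equation}
with $\nu$ functorial in $(X,x)$, and they proved that \emph{$\nu$ is the profinite quotient homomorphism} \cite[Theorem~4.8]{EH}. The purpose of this note is to give a simpler proof of all of this, under the same hypotheses (Theorems \ref{tannaka} and \ref{main}).

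The proof in \cite[Section~4]{EH} has three stages. The homomorphism $\nu$ is built from the decomposition $G=G^0\rtimes G_{\mathrm{red}}$ of a finite group-scheme. A separate argument shows that it is surjective. Finally, given a finite quotient $G$ of $\piinf$, one reconstructs a $G$-torsor on each Frobenius twist $X^{(n)}$, reduces it to $G_{\mathrm{red}}$ for $n\ge1$, and compares this tower of torsors with the one from the first stage. Tonini and Zhang \cite{TZ1} gave a second proof, on which recent work such as \cite{Z} relies. It is written in the language of gerbes, and it passes through the \'etale part of a finite stack by factoring a power of Frobenius. It also covers reduced inflexible algebraic stacks of finite type over any field of characteristic $p$ (see \cite[Theorem~1.13]{TZ2}), a generality which we do not pursue.

Our argument runs as follows. Write $\Pi=\piinf$. Sending an object of $\Strat(X,\infty)$ to its underlying bundle defines a pointed $\Pi$-torsor $P$ on $X$. It is enough to show that every pointed torsor under a finite $G$ is induced from $P$ in exactly one way. Existence is easy (Construction \ref{existence}). Uniqueness comes from one observation: \emph{if $A$ is a commutative algebra in $\Strat(X,\infty)$, then every $\sO_X$-algebra homomorphism from its underlying bundle to $\sO_X$ respects the stratification} (Lemma \ref{key}). Indeed, the values of such a homomorphism on the $i$-th level of $A$ generate a purely inseparable field extension whose degree is at most the rank of $A$. This bound does not depend on $i$, which forces all these extensions to be trivial.

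This count replaces the second and third stages above. The only thing it uses about $G$ is that $\dim_k k[G]$ is finite. We need no reduction of structure group, no separate proof of surjectivity, no stacks, and no prior knowledge of the finite objects among ordinary stratified bundles. Beyond basic commutative algebra and descent, we quote only the general Tannaka formalism stated in Properties \ref{formalism}.

To our knowledge, the proof by way of Lemma \ref{key} is new. The other ingredients are not. Section~3 reproves results of \cite[Section~3]{EH} by essentially the same flat descent. Construction \ref{existence} is \cite[Construction~4.1]{EH}, carried out on representations as in \cite[Proposition~2.1]{TZ2}, and written here with matrix coefficients. Treating an isomorphism of torsors as a section of a finite scheme, as we do in Proposition \ref{uniqueness}, is a standard device; see for instance \cite[Proposition~2.2]{Z}.

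\section{Pointed torsors and Nori's group-scheme}

\begin{notas}\label{notations}
Throughout, $k$ is a perfect field of characteristic $p>0$, $X$ is a smooth geometrically irreducible $k$-scheme, and $x\in X(k)$. We write $F$ for the absolute Frobenius and $F^{n*}$ for pull-back along its $n$-th iterate. As $X$ is smooth, $F\colon X\to X$ is faithfully flat.

Group-schemes are affine over $k$. The Hopf algebra of $G$ is $k[G]$, and $\Rep(G)$ is its category of finite dimensional representations. Torsors are right fpqc torsors. A $G$-torsor $Y\to X$ is \emph{pointed} if a $k$-point of $Y$ above $x$ is given. For a homomorphism $\alpha\colon G\to G'$, the induced torsor $Y_\alpha=Y\times^G G'$ is then pointed through the canonical map $Y\to Y_\alpha$. For $V\in\Rep(G)$, we denote by $Y^\#(V)$ the vector bundle on $X$ to which the equivariant bundle $\sO_Y\otimes_kV$ descends.
\end{notas}

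\begin{defn}[{\cite[Chapter~II]{N}}]
The objects of the category $\Nori$ are the pairs $(G,Y)$ with $G$ a finite group-scheme and $Y$ a pointed $G$-torsor on $X$. A morphism $(G,Y)\to(G',Y')$ consists of a homomorphism $\alpha\colon G\to G'$ and an $\alpha$-equivariant pointed $X$-morphism $Y\to Y'$. The latter amounts to an isomorphism of pointed $G'$-torsors $Y_\alpha\to Y'$. One sets
\[
\piN=\varprojlim_{(G,Y)\in\Nori}G,
\]
and $\piet$ is the same limit taken over the pairs with $G$ \'etale.
\end{defn}

We shall use Tannaka duality in the following form.

\begin{eig}\label{formalism}\leavevmode
\begin{itemize}
\item[1)] \cite[Theorem~2.11]{DM}. Let $\mathcal C$ be a $k$-linear abelian rigid tensor category with $\End(\I)=k$. Let $\omega\colon\mathcal C\to\Vect$ be a \emph{fiber functor}, that is, an exact faithful $k$-linear tensor functor. Then $\omega$ induces a tensor equivalence $\mathcal C\simeq\Rep(\Aut^\otimes(\omega))$. We call $(\mathcal C,\omega)$ a \emph{Tannaka category}.
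\item[2)] \cite[Corollary~2.9, Proposition~2.21]{DM}, \cite[\S14.1]{W}. A tensor functor $\Rep(G)\to\Rep(H)$ which commutes with the forgetful functors is the restriction $\phi^*$ along a unique homomorphism $\phi\colon H\to G$. The following are equivalent: $\phi$ is faithfully flat; $k[G]\to k[H]$ is injective; $\phi^*$ is fully faithful and its essential image is closed under subobjects.
\item[3)] \cite[Chapter~I, Proposition~2.9]{N}, \cite[Theorem~3.2]{DM}. The assignment $Y\mapsto Y^\#$ is an equivalence from $G$-torsors on $X$ to fiber functors on $\Rep(G)$ with values in vector bundles on $X$. It commutes with pull-back, and $(Y_\alpha)^\#=Y^\#\circ\alpha^*$. The $k$-points of $Y$ above $x$ correspond to the tensor isomorphisms between $V\mapsto Y^\#(V)|_x$ and the forgetful functor.
\end{itemize}
\end{eig}

Let $V\in\Rep(G)$ have the matrix $(\rho_{ab})$, with $\rho_{ab}\in k[G]$, in a basis $(v_a)$. Its \emph{Frobenius twist} $V^{[1]}$ is the representation of $G$ on $V\otimes_{k,F}k$ with matrix $(\rho_{ab}^p)$ in the basis $(v_a\otimes1)$. We write $V^{[n]}$ for the $n$-fold twist. The absolute Frobenius commutes with all morphisms of schemes, and pulling back along it raises the entries of a descent datum on a trivial bundle to the $p$-th power. Hence, for every $G$-torsor $Y$, there is an isomorphism of tensor functors
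\begin{equation}\label{twist}
F^*Y^\#(V)\cong Y^\#(V^{[1]}).
\end{equation}

\section{The Tannaka category of generalized stratified bundles}

\begin{defn}[{\cite[Definition~3.2]{EH}}]
Let $t\ge0$. An object $E$ of $\Strat(X,t)$ consists of coherent sheaves $E_0,E_1,\dots$ on $X$ and isomorphisms
\[
\sigma_0\colon F^{t*}E_0\to F^{(t+1)*}E_1,
\qquad
\sigma_i\colon E_i\to F^*E_{i+1}\quad(i\ge1).
\]
A morphism is a sequence of $\sO_X$-linear maps compatible with the $\sigma_i$. A scalar $\lambda\in k$ acts on $E_i$ as $\lambda^{1/p^i}$. Tensor products are taken termwise, and all terms of the unit $\I$ are $\sO_X$. We put $\omega_x(E)=E_0|_x$.

Replacing $\sigma_0$ by $F^*\sigma_0$ gives functors $\Strat(X,t)\to\Strat(X,t+1)$, whose inductive limit is $\Strat(X,\infty)$. The ordinary stratified bundles form the category $\Strat(X)=\Strat(X,0)$.
\end{defn}

In \cite{EH}, the sheaf $E_i$ lives on the twist $X^{(i)}$ and $\sigma_0$ lives on $X^{(-t)}$. Since $k$ is perfect, the projections $X^{(i)}\to X$, for $i\in\mathbb Z$, are isomorphisms of schemes. They turn the relative Frobenius into $F$ and the scalar $\lambda$ on $X^{(i)}$ into $\lambda^{1/p^i}$. So the two definitions agree.

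\begin{thm}\label{tannaka}
For $0\le t\le\infty$, the pair $(\Strat(X,t),\omega_x)$ is a Tannaka category, and $E\mapsto E_0$ is a fiber functor with values in vector bundles. The functors $\Strat(X,t)\to\Strat(X,\infty)$ are exact and fully faithful, and the image of $\Strat(X)$ is closed under subobjects.
\end{thm}

\begin{proof}
Let $t$ be finite. As $F$ is flat, kernels and cokernels can be formed termwise, so $\Strat(X,t)$ is abelian.

We recall why the $E_i$ are locally free (cf.\ \cite{G}, \cite{dS}). Let $i\ge1$ and work over a local ring $(R,\mathfrak m)$ of $X$. Let $r$ be the minimal number of generators of $E_i$. As $E_i\cong F^{n*}E_{i+n}$, a minimal presentation of $E_{i+n}$ pulls back to a presentation of $E_i$ with $r$ generators and with matrix entries in $\mathfrak m^{p^n}$. These entries generate a Fitting ideal of $E_i$, which does not depend on $n$. By Krull's intersection theorem it is zero, so $E_i$ is free. Then $E_0$ is locally free too, by $\sigma_0$ and faithful flatness of $F^t$.

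Termwise duals now make the category rigid. Exact sequences are termwise locally split, so $\omega_x$ is exact. All the $E_i$ have the same constant rank, so $\omega_x$ kills no nonzero object. Hence $\omega_x$ and $E\mapsto E_0$ are faithful, and $\End(\I)=k$.

The transition functors are exact tensor functors, and they are fully faithful because $F^*$ is faithful. So these properties pass to $t=\infty$. Finally, let $E\in\Strat(X)$, and let $D\subset E$ be a subobject in some $\Strat(X,t)$. The subsheaves $\sigma_0(D_0)$ and $F^*D_1$ of $F^*E_1$ have the same pull-back along $F^t$. They are therefore equal, and $D\in\Strat(X)$.
\end{proof}

\begin{defn}\label{groups}
The Tannaka group-schemes of $\Strat(X)$ and $\Strat(X,\infty)$ with respect to $\omega_x$ are denoted by $\pialg$ and $\Pi=\piinf$. We identify $\Strat(X,\infty)$ with $\Rep(\Pi)$. We let $P\to X$ be the $\Pi$-torsor which Properties \ref{formalism}~3) attaches to the fiber functor $E\mapsto E_0$, so that
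\[
P^\#(E)=E_0 .
\]
It has a base point $\tilde x$, given by the equality $E_0|_x=\omega_x(E)$.
\end{defn}

By Theorem \ref{tannaka} and Properties \ref{formalism}~2), the inclusion of $\Strat(X)$ induces a faithfully flat homomorphism $\Pi\to\pialg$. This is the left arrow of \eqref{square}.

\section{Comparison of the two fundamental group-schemes}

We first show that every pointed torsor under a finite group-scheme is induced from $P$.

\begin{construction}\label{existence}
Given $(G,Y)\in\Nori$, we construct a homomorphism $\phi\colon\Pi\to G$ and an isomorphism of pointed torsors $P_\phi\cong Y$.

Since $k$ is perfect, the sets $k[G]^{p^n}$ of $p^n$-th powers are Hopf subalgebras of $k[G]$. They decrease with $n$, so we can choose $t$ such that $C=k[G]^{p^t}$ satisfies $C^p=C$. The $p$-th power map of $C$ is surjective, hence bijective by dimension, and it is compatible with the Hopf structure. Twisting is therefore a tensor autoequivalence of the category of representations with matrix coefficients in $C$; its inverse takes $p$-th roots in $C$. So $W^{[n]}$ makes sense for such a representation $W$ and every $n\in\mathbb Z$.

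For any $V\in\Rep(G)$, the coefficients of $V^{[t]}$ lie in $C$. Put
\[
V_0=V,\qquad V_i=(V^{[t]})^{[-t-i]}\quad(i\ge1).
\]
Then $V_0^{[t]}=V_1^{[t+1]}$, and $V_i=V_{i+1}^{[1]}$ for $i\ge1$. By \eqref{twist}, the bundles $Y^\#(V_i)$ form an object $T(V)$ of $\Strat(X,t)$. We obtain a $k$-linear tensor functor
\[
T\colon\Rep(G)\to\Strat(X,\infty),\qquad T(V)_0=Y^\#(V).
\]

The base point of $Y$ identifies $\omega_x\circ T$ with the forgetful functor. By Properties \ref{formalism}~2), this identifies $T$ with $\phi^*$ for a homomorphism $\phi\colon\Pi\to G$. Thus $Y^\#\cong P^\#\circ\phi^*=(P_\phi)^\#$, compatibly with the trivializations at $x$. By Properties \ref{formalism}~3), $Y\cong P_\phi$ as pointed torsors.

If $G$ is \'etale, the $p$-th power map of $k[G]$ is bijective and we may take $t=0$. In this case $\phi$ factors through $\pialg$.
\end{construction}

We turn to uniqueness. A commutative algebra in the tensor category $\Strat(X,t)$ is an object $A$ whose terms $A_i$ are commutative unital $\sO_X$-algebras and whose $\sigma_i$ are isomorphisms of algebras.

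\begin{lem}\label{key}
Let $A$ be a commutative algebra in $\Strat(X,t)$, with $t$ finite. Then every $\sO_X$-algebra homomorphism $s\colon A_0\to\sO_X$ is the $0$-th component of a morphism $A\to\I$.
\end{lem}

\begin{proof}
Let $K$ be the function field of $X$, let $r$ be the rank of $A$, and put $q_i=p^{t+i}$. For $i\ge1$, the isomorphisms $\sigma_0,\dots,\sigma_{i-1}$ identify $F^{t*}A_0$ with $F^{(t+i)*}A_i$. So we have ring homomorphisms
\[
u_i\colon A_i\xrightarrow{\ a\mapsto a\otimes1\ }F^{(t+i)*}A_i\cong F^{t*}A_0\xrightarrow{\ F^{t*}s\ }\sO_X .
\]
They satisfy $u_i(fa)=f^{q_i}u_i(a)$ for $f\in\sO_X$ and $a\in A_i$, and $u_{i+1}(b)=u_i(\sigma_i^{-1}(b\otimes1))$ for $b\in A_{i+1}$. Let $L_i\subset K$ be the image of $u_i$ at the generic point. The first relation shows that $L_i$ is a $K^{q_i}$-algebra of dimension at most $r$. The sections $\sigma_i^{-1}(b\otimes1)$ generate $A_i$, so the second shows that $L_{i+1}$ spans $L_i$ over $K^{q_i}$.

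An element $\xi\in L_{i+r}$ is purely inseparable over $K^{q_{i+r}}$, of some degree $p^e\le r$. As $e\le r$, we get $\xi^{p^r}\in K^{q_{i+r}}=(K^{q_i})^{p^r}$, that is, $\xi\in K^{q_i}$. Since $L_{i+r}$ spans $L_i$ over $K^{q_i}$, it follows that
\[
L_i=K^{q_i}\qquad\text{for all }i\ge1 .
\]

Thus every value of $u_i$ has a $q_i$-th root in $K$, and this root is regular because $X$ is normal. The map $s_i=u_i^{1/q_i}\colon A_i\to\sO_X$ is $\sO_X$-linear, and $F^{(t+i)*}s_i=F^{t*}s$ under the identifications above. As $F^*$ is faithful, $(s,s_1,s_2,\dots)$ is compatible with all the $\sigma_i$.
\end{proof}

\begin{prop}\label{uniqueness}
Let $G$ be a finite group-scheme, let $\phi,\psi\colon\Pi\to G$ be homomorphisms, and let $u\colon P_\phi\to P_\psi$ be an isomorphism of pointed $G$-torsors. Then $\phi=\psi$ and $u$ is the identity.
\end{prop}

\begin{proof}
Let $j_\phi\colon P\to P_\phi$ and $j_\psi\colon P\to P_\psi$ be the canonical maps, and define $c\colon P\to G$ by $u(j_\phi(z))=j_\psi(z)\,c(z)$. For points $z$ of $P$ and $\gamma$ of $\Pi$ with values in any $k$-scheme, we have
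\begin{equation}\label{cocycle}
c(z\gamma)=\psi(\gamma)^{-1}c(z)\,\phi(\gamma),\qquad c(\tilde x)=1 .
\end{equation}
So $c$ is equivariant if $\Pi$ acts on the scheme $G$ by $g\cdot\gamma=\psi(\gamma)^{-1}g\,\phi(\gamma)$. As $G$ is finite, this action makes $k[G]$ a commutative algebra in $\Rep(\Pi)$, hence in some $\Strat(X,t)$. The equivariant homomorphism of $\sO_P$-algebras
\[
\sO_P\otimes_kk[G]\to\sO_P,\qquad 1\otimes f\mapsto c^*f,
\]
descends to an $\sO_X$-algebra homomorphism $s\colon P^\#(k[G])\to\sO_X$. By Lemma \ref{key}, $s=P^\#(\ell)$ for a morphism $\ell\colon k[G]\to k$ in $\Rep(\Pi)$. Pulling back to $P$, we find $c^*f=\ell(f)\in k$ for every $f$. Thus $c$ is constant. Now \eqref{cocycle} gives $c=1$ and $\phi=\psi$. Then $u\circ j_\phi=j_\phi$, so $u$ is the identity.
\end{proof}

\begin{thm}\label{main}
Let $(X,x)$ be as in Notations \ref{notations}.
\begin{itemize}
\item[1)] For every finite group-scheme $G$, the map $\phi\mapsto P_\phi$ is a bijection from $\Hom(\piinf,G)$ to the set of isomorphism classes of pointed $G$-torsors on $X$.
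\item[2)] The homomorphisms attached by 1) to the objects of $\Nori$ define a faithfully flat homomorphism
\[
\nu\colon\piinf\to\piN ,
\]
which identifies $\piN$ with the profinite quotient of $\piinf$.
\item[3)] The homomorphism $\nu$ is functorial in $(X,x)$, and it fits in a commutative diagram \eqref{square} of faithfully flat homomorphisms.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathsf I$ be the category of pairs $(G,\phi)$ with $G$ finite and $\phi\colon\Pi\to G$ a homomorphism. Its morphisms $(G,\phi)\to(G',\phi')$ are the homomorphisms $\alpha\colon G\to G'$ with $\alpha\phi=\phi'$. Consider the functor
\[
\mathsf I\to\Nori,\qquad (G,\phi)\mapsto(G,P_\phi).
\]
It is essentially surjective by Construction \ref{existence}. A morphism $(G,P_\phi)\to(G',P_{\phi'})$ is a homomorphism $\alpha$ together with a pointed isomorphism $P_{\alpha\phi}\to P_{\phi'}$. By Proposition \ref{uniqueness}, such an isomorphism exists only if $\alpha\phi=\phi'$, and it is then the identity. So the functor is an equivalence. This proves 1), and it gives
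\[
\piN=\varprojlim_{(G,\phi)\in\mathsf I}G .
\]
Every $\phi$ factors through its image, so this is the limit of the finite quotients of $\Pi$. These form a directed system, since any two are dominated by the image of $\Pi$ in their product. Hence $k[\piN]$ is the union of the finite dimensional Hopf subalgebras of $k[\Pi]$, and $\nu$ is given by the inclusion. This proves 2).

In the same way, $k[\piet]$ is the union of the finite \'etale Hopf subalgebras of $k[\Pi]$. By 1) and the last paragraph of Construction \ref{existence}, each of them lies in $k[\pialg]$. So the four corners of \eqref{square} are given by Hopf subalgebras of $k[\Pi]$, and its arrows by inclusions. The diagram therefore commutes and its arrows are faithfully flat.

Finally, let $f\colon(X',x')\to(X,x)$ be a morphism of pointed $k$-schemes as in Notations \ref{notations}, and let $\Pi'$ and $P'$ be attached to $(X',x')$. Termwise pull-back induces $f_*\colon\Pi'\to\Pi$. From $(f^*E)_0=f^*E_0$ we get $f^*(P_\phi)\cong P'_{\phi\circ f_*}$ as pointed torsors. The map on Nori's group-schemes is defined by pulling back pointed torsors, so this is the functoriality of $\nu$.
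\end{proof}

An object of a Tannaka category is called \emph{finite} if the Tannaka group-scheme acts on it through a finite quotient. Part 2) of the theorem then gives the tannakian description of $\piN$ in \cite[Corollary~4.9]{EH}.

\begin{cor}
Restriction along $\nu$ is a tensor equivalence from $\Rep(\piN)$ to the full subcategory of finite objects of $\Strat(X,\infty)$. \qed
\end{cor}

\begin{rmk}
The horizontal arrows which we have constructed are those of \cite{EH}.

1) The functor attached to $(G,Y)$ in \cite[Construction~4.1]{EH} has $0$-th component $Y^\#$, and its fiber at $x$ is trivialized by the base point of $Y$. These are the only properties of the tensor functor $T$ which we used to obtain $P_\phi\cong Y$. By Proposition \ref{uniqueness}, both functors give the same $\phi$, hence the same $\nu$.

2) In \cite{EH}, the upper arrow of \eqref{square} is described as the profinite quotient of $\pi=\pialg$. Ours is the largest pro-\'etale quotient. They agree because $\pi$ is reduced, a theorem of dos Santos \cite{dS} which we have not used. For completeness, here is a version of his argument over a perfect field. For $E\in\Strat(X)$, the maps $e\otimes1\mapsto e^p$ embed $F^*E=(F^*E_i)_i$ in $\Sym^pE$. Taking fibers at $x$ shows that $\omega_x(F^*E)=\omega_x(E)^{[1]}$ as representations of $\pi$. Now $F^*$ is an autoequivalence of $\Strat(X)$, with quasi-inverse $(E_i)_i\mapsto(E_{i+1})_i$. So twisting is an autoequivalence of $\Rep(\pi)$. But twisting is the base change equivalence $\Rep(\pi)\simeq\Rep(\pi^{(1)})$ followed by restriction along the relative Frobenius $\pi\to\pi^{(1)}$. By Properties \ref{formalism}~2), the $p$-th power map of $k[\pi]$ is injective.
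\end{rmk}

\end{document}
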